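\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{The}[subsection]{Theorem}
\newtheorem{Pro}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Exa}[subsection]{Example}

\begin{document}

\title{Approximation by Soliton Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

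\begin{abstract}
We prove a Weierstrass approximation theorem for conformal immersions. Every continuous map from a compact Riemann surface to $\R^3$ is a uniform limit of real algebraic, conformal immersions with equality in the quaternionic Pl\"ucker estimate. Their regular homotopy class can be prescribed, and the convergence is smooth on any given simply connected proper subdomain on which the map is a conformal immersion. In particular, every conformally immersed sphere is a limit of soliton spheres, uniformly everywhere and smoothly away from one point. In genus zero a single closed formula suffices: it inverts a quaternionic Hilbert matrix of size $n$ and gives spheres of Willmore energy $4\pi n^2$. Uniform convergence cannot be improved to $C^1$--convergence.
\end{abstract}

\maketitle

\section{Introduction}

Conformal parametrizations of surfaces exist in abundance, but they can rarely be written down. Every immersed sphere has one by the uniformization theorem, and every Riemann surface embeds conformally into $\R^3$ by the work of Garsia \cite{Ga} and R\"uedy \cite{Ru}. These maps are obtained by solving Beltrami equations. Approximation by polynomials, the usual way of making a map explicit, destroys conformality. Complex analysis provides exact formulae and a rich approximation theory for minimal surfaces \cite{AFL}, and twistor theory provides algebraic conformal immersions of all compact Riemann surfaces into $S^4$ \cite{Br}. The surfaces so obtained solve differential equations, and so do their smooth limits.

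Soliton theory offers another supply of formulae. Taimanov \cite{Ta99} constructed rationally parametrized spheres from reflectionless potentials of the mKdV equation. Bohle and Peters \cite{BP} defined \emph{soliton spheres} in general as the case of equality in the quaternionic Pl\"ucker estimate of Ferus, Leschke, Pedit, and Pinkall \cite{FLPP}. They proved that soliton spheres have rational, conformal parametrizations, that all Willmore spheres in $S^4$ belong to this class, and that in $\R^3$ the Willmore energies are the numbers $4\pi d$ with $d\in\N\setminus\{0,2,3,5,7\}$. Their starting point was the scarcity of explicit parametrizations of compact surfaces. This raises the question of how much of surface theory the construction can reach. Its rigidity suggests that the answer is very little.

The present paper shows that it reaches every surface, in every genus and every conformal class. Call a conformal immersion into $\R^3$ a \emph{soliton surface} if its Weierstrass spinor lies in a linear system with equality in the Pl\"ucker estimate. Our main result, Theorem~\ref{T:main}, is the following.

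\smallskip
\emph{Every continuous map $f\colon M\to\R^3$ from a compact Riemann surface is a uniform limit of soliton surfaces that are rational expressions in meromorphic functions on $M$ and their conjugates. If $f$ is a conformal immersion on a simply connected domain $U\neq M$, the convergence can be made smooth on $U$.}
\smallskip

For a conformal immersion $f$ one may take for $U$ the complement of $2g$ loops in genus $g\geq1$, and the complement of a point in genus zero. In the latter case all approximating spheres can be taken from the one formula
\begin{equation}\label{eq:hilbert}
 f_n(z)=f(\infty)+a^*\big(C+\jj Z_n(z)\big)^{-1}a,\qquad
 Z_n(z)=\Big(\frac{z^{k+l+1}}{k+l+1}\Big)_{k,l=0}^{n-1},
\end{equation}
where $a\in\HH^n$ and $C$ is a constant skew Hermitian quaternionic matrix. These spheres realize equality in the inequality $W\geq4\pi n^2$ of \cite{Ta99,FLPP} between the Willmore energy and the quaternionic dimension of the kernel of the Dirac operator. Thus every conformally parametrized disc is a smooth limit of rationally and conformally parametrized ones, and soliton spheres obey no differential equation beyond conformality. The exceptional point cannot be dispensed with (Proposition~\ref{P:sharp}). We do not know whether one exceptional point suffices in positive genus.

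Section~\ref{S:spin} recalls the Weierstrass representation and the Moutard transformation of the Dirac operator. This transformation goes back to \cite{YLW}. It was identified with the inversion of $\R^3$ by Taimanov \cite{Ta15}, and a matrix version can be found in \cite{GN}. In Section~\ref{S:exact} we use it to construct soliton surfaces from meromorphic spinors.

In Section~\ref{S:local} we prove that the Moutard transforms of the zero potential are dense among all potentials on a disc. The plan, composing many small elementary transformations, is modeled on Anders\'en--Lempert theory \cite{AL}. The infinitesimal statement is a completeness property of products of solutions, of the kind familiar from Calder\'on's problem \cite{Ca}. We obtain it from Volterra equations in the style of Vekua \cite{Ve}.

Section~\ref{S:add} contains the global construction. Adding one spinor with a pole of high order translates the image of a prescribed disc by a prescribed vector, up to a controlled error along its boundary. In Section~\ref{S:main} we combine these translations to prove the main theorem. The appendix solves the period problems by a variant of the method used for minimal surfaces in \cite{AFL}.

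\section{Spin bundles and Moutard transformations}\label{S:spin}

We follow the conventions of \cite{BP}: quaternionic vector spaces are right vector spaces, $\C=\R\oplus\R\ii$, and $\R^3=\Im\HH$. The conjugate transpose of a matrix $A$ is $A^*$. Throughout, $M$ is a compact, connected Riemann surface of genus $g$.

\subsection{Weierstrass representation}\label{s:weier}
Let $S$ be a holomorphic square root of the canonical bundle of $M$. Its sections are called \emph{spinors}. In a chart $z=x+\ii y$, a section of $L=S\otimes_\C\HH$ is written $\sqrt{dz}\,\psi$ with an $\HH$--valued function $\psi$. The $1$--form
\[
 (\varphi,\psi)=\bar\varphi\,\jj\,dz\,\psi
\]
does not depend on the chart. A real half--density $q|dz|$, the \emph{potential}, defines the Dirac operator
\[
 D\psi=\bar\partial\psi-q\kk\psi,\qquad \bar\partial=\tfrac12(\partial_x+\ii\partial_y),
\]
which makes $L$ a quaternionic spin bundle in the sense of \cite{PP}. Its kernel is denoted by $H^0(L)$, and a local section with $D\psi=0$ is called a \emph{solution for $q$}. Differentiation gives
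\begin{equation}\label{eq:closed}
 d(\varphi,\psi)=-2\big(\overline{D\varphi}\,\kk\,\psi+\bar\varphi\,\kk\,D\psi\big)\,dx\wedge dy .
\end{equation}

A map $f$ into $\R^3$ is a conformal immersion if and only if $df=(\psi,\psi)$ for a nowhere vanishing solution $\psi$, for some $S$ and $q$. The spin bundle is determined by $f$, and the Willmore energy is $W=\int|\mathcal H|^2dA=4\int q^2\,dx\,dy$, where $\mathcal H$ is the mean curvature \cite{PP}, \cite[Section~4]{BP}. The spin structures $S$ correspond bijectively to the regular homotopy classes of immersions $M\to\R^3$, see \cite{KS}.

\subsection{Soliton surfaces}\label{s:soliton}
Let $H\subset H^0(L)$ have quaternionic dimension $n$, and let $m_0(p)<\dots<m_{n-1}(p)$ be the vanishing orders of its nonzero elements at $p$. Put $|\ord H|=\sum_{p}\sum_k(m_k(p)-k)$. Since $L$ has degree $g-1$, the Pl\"ucker estimate \cite{FLPP} reads
\begin{equation}\label{eq:pluecker}
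 W\geq4\pi\big(n^2(1-g)+|\ord H|\big).
\end{equation}
The \emph{dual curve} of $H$ assigns to $p$ the quaternionic line of sections with maximal vanishing order at $p$. For $n\geq2$, equality holds in \eqref{eq:pluecker} if and only if the dual curve is the twistor projection of a holomorphic curve, that is, if it is locally spanned by a map into $H$ which is holomorphic with respect to right multiplication by $\ii$ \cite[Theorem~3.5]{BP}.

\begin{Def}
A conformal immersion $f\colon M\to\R^3$ with $df=(\psi,\psi)$ is a \emph{soliton surface} if $\psi$ belongs to a linear system with equality in \eqref{eq:pluecker}.
\end{Def}

For $M=\CP^1$ these are precisely the soliton spheres in $\R^3$ \cite[Theorem~5.3]{BP}. Every soliton surface has $W\in4\pi\N$.

\subsection{Moutard transformations}
Let $\Psi=(\psi_1,\dots,\psi_n)$ be a row of solutions for $q$ on a domain in $\C$. A \emph{primitive} of $\Psi$ is a skew Hermitian matrix function $\Omega$ with
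\[
 d\Omega=\Psi^*\jj\,dz\,\Psi .
\]
By \eqref{eq:closed}, primitives exist on simply connected domains. If $\Omega$ is everywhere invertible, then $\Psi\Omega^{-1}\Psi^*$ takes values in $\Im\HH$, and we call
\[
 \tilde q=q-\langle\Psi\Omega^{-1}\Psi^*,\ii\rangle
\]
the \emph{Moutard transform} of $q$ by $(\Psi,\Omega)$.

\begin{Lem}\label{L:moutard}
Let $(\Psi,X)$ be a row of solutions for $q$, split into two blocks, with primitive
$\hat\Omega=\left(\begin{smallmatrix}\Omega&Y\\-Y^*&\Gamma\end{smallmatrix}\right)$. Assume that $\Omega$ is invertible and put
\[
 \tilde\Psi=\Psi\Omega^{-1},\quad \tilde Y=-\Omega^{-1}Y,\quad
 \tilde X=X+\Psi\tilde Y,\quad \tilde\Gamma=\Gamma+Y^*\Omega^{-1}Y .
\]
Then $(\tilde\Psi,\tilde X)$ is a row of solutions for $\tilde q$ with primitive
$\left(\begin{smallmatrix}\Omega^{-1}&\tilde Y\\-\tilde Y^*&\tilde\Gamma\end{smallmatrix}\right)$. Applying this construction twice gives back the original data. Moreover, $\hat\Omega$ is invertible exactly where $\tilde\Gamma$ is, and there
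\begin{equation}\label{eq:schur}
 \hat\Omega^{-1}=\begin{pmatrix}\Omega^{-1}&0\\0&0\end{pmatrix}
 +\begin{pmatrix}\tilde Y\\1\end{pmatrix}\tilde\Gamma^{-1}\begin{pmatrix}\tilde Y^*&1\end{pmatrix}.
\end{equation}
\end{Lem}

\begin{proof}
Using $\tilde\Psi^*=-\Omega^{-1}\Psi^*$ and $dY=\Psi^*\jj\,dz\,X$ one finds
\[
 d(\Omega^{-1})=\tilde\Psi^*\jj\,dz\,\tilde\Psi,\qquad
 d\tilde Y=\tilde\Psi^*\jj\,dz\,\tilde X,\qquad
 d\tilde\Gamma=\tilde X^*\jj\,dz\,\tilde X .
\]
With $\sigma=\Psi\Omega^{-1}\Psi^*$ we have $\Psi\,d\tilde Y=-\sigma\jj\,dz\,\tilde X$, and therefore
\[
 \bar\partial\tilde X=q\kk\tilde X-\tfrac12(\sigma\jj+\ii\sigma\jj\ii)\tilde X
 =(q-\langle\sigma,\ii\rangle)\kk\tilde X .
\]
The special case $X=0$, $Y=-1$ gives the equation for $\tilde\Psi$. The construction is an involution by direct substitution, where $\tilde\Psi\Omega\tilde\Psi^*=-\sigma$ accounts for the potential. Finally, \eqref{eq:schur} is block inversion with Schur complement $\tilde\Gamma$.
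\end{proof}

\begin{Cor}\label{C:compose}
On a simply connected domain, let $\tilde q$ be a Moutard transform of $0$, and let $\tilde X$ be a row of solutions for $\tilde q$ with invertible primitive $\tilde\Gamma$. Then there is a row $\hat\Psi$ of solutions for $0$ with invertible primitive $\hat\Omega$ such that $\tilde\Gamma^{-1}$ is the lower right block of $\hat\Omega^{-1}$. The transform of $\tilde q$ by $(\tilde X,\tilde\Gamma)$ equals the transform of $0$ by $(\hat\Psi,\hat\Omega)$.
\end{Cor}

\begin{proof}
Let $\tilde q$ come from $(\Psi,\Omega)$, and choose $\tilde Y$ with $d\tilde Y=\tilde\Psi^*\jj\,dz\,\tilde X$. The involution of Lemma~\ref{L:moutard} yields $\hat\Psi=(\Psi,X)$ and $\hat\Omega$. Both assertions follow from \eqref{eq:schur}, which in particular gives
$\hat\Psi\hat\Omega^{-1}\hat\Psi^*=\Psi\Omega^{-1}\Psi^*+\tilde X\tilde\Gamma^{-1}\tilde X^*$.
\end{proof}

\section{Soliton surfaces from meromorphic spinors}\label{S:exact}

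In this section we show that Moutard transformations of the zero potential by meromorphic spinors produce soliton surfaces. The spin structure $S$ is fixed.

\subsection{Exact systems}
An \emph{exact system} is a column $v=(v_1,\dots,v_n)^T$ of meromorphic spinors, linearly independent over $\C$, such that all $1$--forms $v_kv_l$ are exact. Thus $vv^T=dZ$ for a symmetric matrix $Z$ of meromorphic functions. Away from the poles, $v^T$ is a row of solutions for $0$, and its primitives are
\[
 \Omega=C+\jj Z
\]
with $C$ constant and skew Hermitian. We call $\Omega$ \emph{regular} if it is invertible away from the poles and $\Omega^{-1}$ is bounded. A complex change of basis $v\mapsto Av$ replaces $\Omega$ by $\bar A\Omega A^T$. It affects neither regularity nor the set of maps $a^*\Omega^{-1}a$, $a\in\HH^n$.

\begin{The}\label{T:construct}
Let $\Omega$ be regular. Then $\Omega^{-1}$, the row $\Phi=v^T\Omega^{-1}$, and the Moutard transform $q$ of $0$ by $(v^T,\Omega)$ extend real analytically to $M$. The linear system $H=\Phi\,\HH^n$ has dimension $n$, and for $n\geq2$ it has equality in the Pl\"ucker estimate. If in addition $\Phi$ has no zeros, then $f=a^*\Omega^{-1}a$ is a soliton surface for almost every $a\in\HH^n$.
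\end{The}

\begin{proof}
The graph of $Z$ extends through a pole as a holomorphic curve in the Grassmannian. Locally we can therefore write $Z=PQ^{-1}$ with holomorphic matrices $P,Q$ such that $\binom PQ$ has rank $n$ everywhere. Put $T=\Omega Q=CQ+\jj P$. Away from the pole, both $QT^{-1}=\Omega^{-1}$ and $\jj PT^{-1}=1-C\Omega^{-1}$ are bounded. So $T^{-1}$ is bounded, and $T$ is invertible at the pole. The column $\hat v=Q^Tv$ is holomorphic, because $\hat v\hat v^T=Q^TdP-P^TdQ$. Hence
\begin{equation}\label{eq:PQ}
 \Omega^{-1}=QT^{-1},\qquad \Phi=\hat v^TT^{-1}
\end{equation}
are real analytic. For $\sigma=v^T\Omega^{-1}\bar v$ we have $q=\frac12(\sigma\ii+\ii\sigma)$. Since $\ii$ commutes with $v$ and anticommutes with $\jj Z$, this gives
\[
 q=\tfrac12v^T\Omega^{-1}(\ii\Omega+\Omega\ii)\Omega^{-1}\bar v
 =-\tfrac12\Phi(\ii C+C\ii)\Phi^*,
\]
which is real analytic as well. By Lemma~\ref{L:moutard} and continuity, $\Phi$ is a row of global solutions for $q$ with primitive $\Omega^{-1}$.

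Let $p$ be neither a pole of $v$ nor a zero of its Wronskian. For $b\in\C^n$ we have
\begin{equation}\label{eq:order}
 \Phi\,\Omega(p)b=v^Tb-\Phi\,\jj\int_p v\,(v^Tb).
\end{equation}
This element of $H$ has the same vanishing order at $p$ as the spinor $v^Tb$. So the orders $0,\dots,n-1$ all occur, and $a\mapsto\Phi a$ identifies $\HH^n$ with $H$. Choose $b(p)\neq0$, locally holomorphic in $p$, such that $v^Tb(p)$ vanishes to order $n-1$ at $p$. By \eqref{eq:order} the dual curve is spanned by $\Omega b=Cb+\jj Zb$. This map is holomorphic for right multiplication by $\ii$, and it defines a meromorphic, hence holomorphic, curve $M\to\CP^{2n-1}$. Equality follows from Section~\ref{s:soliton}.

If $\Phi$ has no zeros, the pairs $(p,a)$ with $\Phi(p)a=0$ form a manifold of dimension $4n-2$. For almost every $a$ the solution $\psi=\Phi a$ therefore vanishes nowhere, and $df=(\psi,\psi)$.
\end{proof}

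\subsection{Behavior at a common pole}\label{s:pole}
Fix a point $\infty\in M$ and a chart $w$ centered there. We call $v$ \emph{normalized} if
\[
 v_k=w^{-d_k}(1+O(w))\sqrt{dw}\qquad\text{with distinct integers }d_k\geq1 .
\]
An exact system with no pole other than $\infty$ can be normalized by a change of basis. Indeed, every nontrivial linear combination of its components has a pole, since an exact holomorphic $1$--form on $M$ is zero.

\begin{Lem}\label{L:cauchy}
Let $v$ be a normalized exact system and $\Omega$ any of its primitives. Then $\Omega$ is invertible in a punctured neighborhood of $\infty$, and
\[
 (\Omega^{-1})_{kl}=(\xi_{kl}+O(|w|))\,w^{d_k+d_l-1}\jj,\qquad
 \Phi_k=(c_k+O(|w|))\,w^{d_k-1}\jj
\]
with a positive definite real matrix $(\xi_{kl})$ and real numbers $c_k\neq0$.
\end{Lem}

\begin{proof}
The matrix $\Xi=\big(1/(d_k+d_l-1)\big)$ is the Gram matrix of the functions $t^{d_k-1}$ on $[0,1]$, so it is positive definite. With $E=\diag(w^{d_k})$ we have $E^*\Omega E=-\jj w(\Xi+O(|w|))$. Hence
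\[
 \Omega^{-1}=E\,(\Xi^{-1}+O(|w|))\,w^{-1}E\,\jj .
\]
This gives both formulae, with $(\xi_{kl})=\Xi^{-1}$ and $c_k=\sum_l\xi_{kl}$. The rational function $1-\sum_l c_l/(x+d_l-1)$ vanishes at the $n$ points $x=d_k$. It therefore has $n$ poles, so no $c_l$ is zero.
\end{proof}

\begin{Cor}\label{C:generic}
If $v$ has no pole other than $\infty$, then $C+\jj Z$ is regular for almost every $C$.
\end{Cor}

\begin{proof}
For given $p\neq\infty$ and $[x]\in\HP^{n-1}$, the condition $(C+\jj Z(p))x=0$ confines $C$ to an affine subspace of codimension $4n-1$ in the space of skew Hermitian matrices. The pairs $(p,[x])$ form a manifold of dimension $4n-2$. So for almost every $C$ the matrix is invertible on $M\setminus\{\infty\}$. Its inverse is bounded by Lemma~\ref{L:cauchy}.
\end{proof}

\begin{Exa}[The Hilbert matrix]\label{E:hilbert}
On $\CP^1$ take $v=(1,z,\dots,z^{n-1})^T\sqrt{dz}$, so that $Z$ is the matrix $Z_n$ in \eqref{eq:hilbert}. Let $\Omega=C+\jj Z_n$ be regular. An example is $C=\ii$, for which $\Omega^2=-(1+Z_n^*Z_n)$. The vanishing orders of $H$ are $0,\dots,n-1$ at every point, by \eqref{eq:order} on $\C$ and by Lemma~\ref{L:cauchy} at $\infty$. Hence $\Phi$ has no zeros and $|\ord H|=0$. For almost every $a$, formula \eqref{eq:hilbert} thus defines a soliton sphere with $W=4\pi n^2$. For $n=1$ it is the round sphere.
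\end{Exa}

\section{Local approximation}\label{S:local}

We prove that, on a disc, every potential is a limit of Moutard transforms of $0$. The local form of the main theorem follows from this.

\subsection{Products of solutions}\label{s:wiener}
Let $\Delta$ be the open unit disc. Denote by $\A$ the Banach algebra of complex power series $h=\sum_{k,l\geq0}h_{kl}z^k\bar z^l$ with $\|h\|=\sum|h_{kl}|<\infty$, and by $\A_\R$ its real valued elements. Convergence in $\A$ implies smooth convergence on compact subsets of $\Delta$.

Let $q\in\A_\R$. For $\chi=\chi'+\kk\chi''$ with complex functions $\chi',\chi''$, the Dirac equation is
\[
 \bar\partial\chi'=-q\chi'',\qquad \partial\chi''=q\chi',
\]
and $\langle\chi\ii\bar\chi,\ii\rangle=|\chi'|^2-|\chi''|^2$. Let $I$ and $\bar I$ denote termwise integration from $0$ in $z$ and in $\bar z$. For $k\geq0$ put
\[
 s_k=\sum_{m\geq0}(-Iq\bar Iq)^mI(qz^k),\qquad r_k=-\bar I(qs_k).
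\]
The $m$--th term of the series is divisible by $z^{k+m+1}$, and its norm is at most $\|q\|^{2m+1}/\big((k+1)\cdots(k+m+1)\big)$. So $r_k$ and $s_k$ depend continuously on $q$, they are divisible by $z^{k+1}$, and
\begin{equation}\label{eq:volterra}
 \|r_k\|,\ \|s_k\|\leq\frac{\mu}{k+1},\qquad \mu=(1+\|q\|)^2e^{\|q\|^2}.
\end{equation}
The function $\chi_k=z^k+r_k+\kk s_k$ is a solution for $q$. To a complex polynomial $p=\sum p_kz^k$ we assign the solution $\chi[p]=\sum\chi_kp_k$.

\begin{Lem}\label{L:complete}
For every $q\in\A_\R$, the real span of the functions $\langle\chi[p]\,\ii\,\overline{\chi[p]},\ii\rangle$ is dense in $\A_\R$.
\end{Lem}

\begin{proof}
Define a bounded complex linear operator $\mathcal B$ on $\A$ by
\[
 \mathcal B(z^k\bar z^l)=(z^k+r_k)\overline{(z^l+r_l)}-s_k\bar s_l .
\]
Put $\omega_0=1$ and $\omega_{k+1}=\omega_k\min\{1,(k+1)/(4\mu)\}$. This sequence is nonincreasing and eventually constant. So $\|h\|_\omega=\sum\omega_k\omega_l|h_{kl}|$ is an equivalent norm, and $\|h\|_\omega\leq\omega_k\omega_l\|h\|$ if $h$ is divisible by $z^k\bar z^l$. From \eqref{eq:volterra} we obtain
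\begin{align*}
 \|(\mathcal B-1)z^k\bar z^l\|_\omega
 &=\|r_k\bar z^l+z^k\bar r_l+r_k\bar r_l-s_k\bar s_l\|_\omega\\
 &\leq\big(\tfrac14+\tfrac14+\tfrac1{16}+\tfrac1{16}\big)\,\omega_k\omega_l .
\end{align*}
Hence $\|\mathcal B-1\|_\omega<1$ and $\mathcal B$ is invertible. Since it commutes with conjugation, it maps the real polynomials onto a dense subspace of $\A_\R$. A real polynomial has a Hermitian coefficient matrix and is therefore a finite sum $\sum\pm|p_m|^2$. Finally, $\mathcal B(|p|^2)=\langle\chi[p]\,\ii\,\overline{\chi[p]},\ii\rangle$.
\end{proof}

\begin{The}\label{T:potentials}
The set $\mathcal S$ of those $q\in\A_\R$ that are Moutard transforms of $0$ on $\Delta$ is dense in $\A_\R$.
\end{The}

\begin{proof}
The closure $\bar{\mathcal S}$ is a complete metric space containing $0$. Suppose that $q_*\in\A_\R\setminus\bar{\mathcal S}$. Ekeland's principle \cite{Ek}, applied to the distance from $q_*$, gives $q\in\bar{\mathcal S}$ with
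\begin{equation}\label{eq:ekeland}
 \|q'-q_*\|\geq\|q-q_*\|-\tfrac13\|q'-q\|\qquad\text{for all }q'\in\bar{\mathcal S}.
\end{equation}
Let $\delta=\|q_*-q\|>0$. By Lemma~\ref{L:complete} there are a row $X=(\chi[p_1],\dots,\chi[p_m])$ of solutions for $q$ and a diagonal matrix $\varepsilon$ of signs such that $h=\langle X\ii\varepsilon X^*,\ii\rangle$ satisfies $\|h-(q_*-q)\|\leq\delta/4$.

Let $\Gamma$ be the primitive of $X$ that vanishes at $0$. Its entries lie in the Banach algebra $\A+\kk\A$. For small $t>0$ the primitive $\Gamma_t=t^{-1}\ii\varepsilon+\Gamma$ has the inverse $-t\ii\varepsilon+O(t^2)$ over this algebra. The transform of $q$ by $(X,\Gamma_t)$ is thus
\[
 q_t=q+th+O(t^2)\qquad\text{in }\A_\R .
\]
Keep $t$, $\varepsilon$, and the polynomials fixed. Then the map $q\mapsto q_t$ is defined and continuous in a neighborhood of $q$, and by Corollary~\ref{C:compose} it takes elements of $\mathcal S$ to $\mathcal S$. Hence $q_t\in\bar{\mathcal S}$. But
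\[
 \|q_t-q_*\|\leq\delta-\tfrac34t\delta+O(t^2),\qquad
 \|q_t-q\|\leq\tfrac54t\delta+O(t^2),
\]
which contradicts \eqref{eq:ekeland} for small $t$.
\end{proof}

\begin{Pro}\label{P:local}
Let $f$ be a conformal immersion of a neighborhood of $\bar\Delta$ into $\R^3$, and let $K\subset\Delta$ be a closed concentric disc. Then $f$ is a limit in $C^\infty(K)$ of maps $f_0+a^*(C+\jj Z_n)^{-1}a$, where $f_0\in\R^3$ and $C+\jj Z_n$ is invertible on $K$.
\end{Pro}

\begin{proof}
Choose $f_0\notin f(\bar\Delta)$. The map $F=(f-f_0)^{-1}$ is a conformal immersion, so $dF=(\psi,\psi)$ with a solution $\psi$ for a smooth potential $q$. Let $\Delta'\Subset\Delta$ be a concentric open disc containing $K$. By polynomial approximation and Theorem~\ref{T:potentials} there are $q_m\in\mathcal S$ converging to $q$ in $C^\infty(\bar\Delta')$.

For every $s\in\N$, the operator $D=\bar\partial-q\kk$ maps the Sobolev space $W^{s+1,2}(\Delta')$ onto $W^{s,2}(\Delta')$. Indeed, its range is closed, because $\bar\partial$ has a bounded right inverse and the term of order zero is compact. A functional annihilating the range is a distribution on $\Delta$, supported in $\bar\Delta'$, that solves the adjoint equation. It vanishes by elliptic regularity and unique continuation. Let $R$ be a bounded right inverse of $D$. For large $m$,
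\[
 \psi_m=\big(1-R\,(q_m-q)\kk\big)^{-1}\psi
\]
is a solution for $q_m$, and $\psi_m\to\psi$ in $W^{s+1,2}$. As $s$ is arbitrary, we may assume that the primitives $F_m$ of $\psi_m$ with $F_m(0)=F(0)$ converge to $F$ in any given $C^k(\bar\Delta')$. In particular they have no zeros for large $m$, and $F_m^{-1}\to f-f_0$.

By Corollary~\ref{C:compose}, $F_m^{-1}=e^*\hat\Omega^{-1}e$, where $e$ is the last standard basis vector and $\hat\Omega$ is an invertible primitive of a row $\hat\Psi$ of $l$ solutions for $0$ on $\Delta'$. Such solutions are power series $\sum z^kA_k$ with $A_k\in\HH$. We truncate them at a high degree $n\geq l$. This replaces $\hat\Omega$ by
\[
 C_0+A^*\jj Z_nA
\]
with a quaternionic $n\times l$ matrix $A$, and the error on $K$ is arbitrarily small. Append $n-l$ zero columns to $A$, the diagonal block $\ii$ of size $n-l$ to $C_0$, and $n-l$ zeros to $e$. This does not change the map. After a further small perturbation $A$ is invertible, and we take $C=(A^*)^{-1}C_0A^{-1}$ and $a=(A^*)^{-1}e$.
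\end{proof}

\section{Adding a spinor}\label{S:add}

In this section $v$ is a normalized exact system with no pole other than $\infty$, and $\Omega$ is a regular primitive. We describe two ways of enlarging $\Omega$ with uniform control of the inverse.

\subsection{The enlarged matrix}
Let $(v,u)$ be an exact system, and let $d\eta=vu$ and $dG=u^2$. For $t\in\R$ the matrix
\begin{equation}\label{eq:enlarge}
 \hat\Omega=\begin{pmatrix}\Omega&\jj\eta\\ \jj\eta^T&t\ii+\jj G\end{pmatrix}
\end{equation}
is a primitive. Its inverse is given by \eqref{eq:schur} with
\begin{equation}\label{eq:YG}
 \tilde Y=-\Omega^{-1}\jj\eta,\qquad \tilde\Gamma=t\ii+\jj G-(\jj\eta)^*\tilde Y .
\end{equation}
Both constructions rest on the identity $|t\ii+\jj G|^2=t^2+|G|^2$, which excludes cancellation between the first two terms of $\tilde\Gamma$.

\begin{Pro}\label{P:wall}
Let $w$ be a chart centered at $\infty$ whose image is a disc $\{|w|<R\}$ with $R>1$. For all large $N$ there is a regular enlargement $\Omega_N$ of the form \eqref{eq:enlarge}, with $t=1$ and no pole other than $\infty$, such that
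\begin{equation}\label{eq:wall}
 \Omega_N^{-1}-\begin{pmatrix}\Omega^{-1}&0\\0&(\ii+\jj G_N)^{-1}\end{pmatrix}\longrightarrow0
 \qquad\text{uniformly on }M .
\end{equation}
Here $G_N\to\infty$ uniformly on compact subsets of $\{|w|<1\}$. On compact subsets of $M\setminus\{|w|\leq1\}$, both $G_N$ and the difference in \eqref{eq:wall} tend to $0$ smoothly.
\end{Pro}

\begin{proof}
We first construct the spinor. Fix $1<\rho<\rho'<R$, and a cutoff function $\theta$ that equals $1$ on $\{|w|\leq\rho\}$ and is supported in $\{|w|<\rho'\}$. For a fixed large $m$ we have $H^1(S(m\infty))=0$, so $\bar\partial$ on this bundle has a right inverse that is bounded in the supremum norm. Hence there are smooth sections $r_N=O(\rho^{-N})$ of $S(m\infty)$ for which
\[
 u_N=\theta w^{-N}\sqrt{dw}+r_N
\]
is meromorphic. We apply Lemma~\ref{L:period}, with loops outside $\{|w|\leq\rho'\}$, to the space of meromorphic spinors with no pole other than $\infty$. It provides a correction of size $O(\rho^{-N})$, taken from a fixed finite dimensional space, after which $vu_N$ and $u_N^2$ are exact. We absorb this correction into $r_N$ by enlarging $m$.

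Put $u=\sqrt{2N-1}\,u_N$. For large $N$ it is independent of $v$, because it has a pole of order $N$. Let $1<\rho_1<\rho_2<\rho$. Then
\[
 u=\sqrt{2N-1}\;w^{-N}h_N\sqrt{dw}\qquad\text{with $h_N\to1$ uniformly on }\{|w|\leq\rho_2\},
\]
and $u\to0$ uniformly outside $\{|w|<\rho_1\}$. Choose the primitives $\eta$ and $G=G_N$ without constant term in their Laurent series at $\infty$.

If $h$ is holomorphic on $\{|w|\leq\rho_2\}$, $k\geq1$, and $w^{-k}h$ has no residue, then termwise integration gives
\[
 \Big|\int w^{-k}h\,dw\Big|\leq|w|^{1-k}\sup|h|\sum_{l\geq0,\ l\neq k-1}\frac{(\rho_1/\rho_2)^l}{|l+1-k|}
 \leq\frac ck\,|w|^{1-k}\sup|h|
\]
for $0<|w|\leq\rho_1$. Here we used $|l+1-k|\geq k/(l+2)$, and $c$ denotes constants independent of $k$ and $N$. On this punctured disc we therefore have, uniformly,
\[
 G=-w^{1-2N}(1+o(1)),\qquad |\eta_k|\leq cN^{-1/2}|w|^{1-N-d_k}.
\]
Lemma~\ref{L:cauchy} and the regularity of $\Omega$ give $|(\Omega^{-1})_{kl}|\leq c|w|^{d_k+d_l-1}$ there. It follows that $|\tilde Y_k|\leq cN^{-1/2}|w|^{d_k-N}$ and
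\[
 |\tilde Y|^2+|(\jj\eta)^*\tilde Y|\leq\frac cN\,|G|\qquad\text{for }0<|w|\leq\rho_1 .
\]
Outside $\{|w|<\rho_1\}$ the functions $\eta$ and $G$ tend to $0$ uniformly, since this holds for their differentials and for their values on $\{|w|=\rho_1\}$. Altogether, \eqref{eq:YG} gives
\[
 \tilde\Gamma=(\ii+\jj G)(1+o(1)),\qquad |\tilde Y|^2=o(|\tilde\Gamma|)
\]
uniformly on $M\setminus\{\infty\}$. In particular $|\tilde\Gamma|\geq\frac12$ for large $N$. Regularity and \eqref{eq:wall} now follow from \eqref{eq:schur}. The last assertion holds because $\rho_1>1$ is arbitrarily close to $1$ and $\eta$, $G$ are holomorphic away from $\infty$.
\end{proof}

The second construction hardly changes the surface. It serves to remove the zeros of $\Phi$.

\begin{Pro}\label{P:invisible}
Let $(v,u)$ be an exact system. Assume that $u$ has a pole at $\infty$ of order $d\geq1$ different from $d_1,\dots,d_n$. Further poles of $u$ are allowed. Then the matrix \eqref{eq:enlarge} is regular for large $t$. As $t\to\infty$, its inverse converges to $\left(\begin{smallmatrix}\Omega^{-1}&0\\0&0\end{smallmatrix}\right)$, uniformly on $M$ and smoothly away from the poles of $u$.
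\end{Pro}

\begin{proof}
Write $\tilde\Gamma=t\ii+\gamma$. Both $\gamma$ and $\tilde Y$ are independent of $t$. We claim that near each pole of $u$ there is a complex valued function $\lambda$ such that, on approaching the pole,
\[
 \gamma=\jj\lambda+o(|\lambda|),\qquad |\tilde Y|^2=o(|\lambda|).
\]
At $\infty$ the system $(v,u)$ is normalized up to a constant factor in $u$. By \eqref{eq:schur}, $\gamma^{-1}$ is the last diagonal entry of $\hat\Omega^{-1}$ for $t=0$. Lemma~\ref{L:cauchy} thus gives the first relation, with $\lambda$ a nonzero multiple of $w^{1-2d}$. Since $\eta_k=O(|w|^{1-d-d_k})$, it also gives $|\tilde Y|^2=O(|w|^{2-2d})$. At another pole, of order $d'$ in a centered chart $w$, we have $\eta=O(|w|^{1-d'})$, while $G$ has a pole of order $2d'-1$. There we can take $\lambda=G$.

Given $\epsilon>0$, choose a neighborhood of the poles on which $|\gamma-\jj\lambda|\leq\frac12|\lambda|$ and $|\tilde Y|^2\leq\epsilon|\lambda|$. On this neighborhood $|\tilde\Gamma|\geq\frac12\sqrt{t^2+|\lambda|^2}$, so that
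\[
 (1+|\tilde Y|^2)/|\tilde\Gamma|\leq2/t+2\epsilon .
\]
On its complement $\gamma$ and $\tilde Y$ are bounded together with their derivatives. The assertions follow from \eqref{eq:schur}.
\end{proof}

\section{The approximation theorem}\label{S:main}

We now prove the main theorem and its explicit form in genus zero. We then show that the convergence cannot be $C^1$ on the whole surface.

\begin{The}\label{T:main}
Let $M$ be a compact Riemann surface and $f\colon M\to\R^3$ a continuous map. Let $U\neq M$ be a simply connected domain, possibly empty, on which $f$ is a smooth conformal immersion. Then every regular homotopy class of immersions $M\to\R^3$ contains a sequence of soliton surfaces that converges to $f$ uniformly on $M$ and smoothly on compact subsets of $U$. These surfaces have the form
\[
 f_0+a^*(C+\jj Z)^{-1}a
\]
with constant $f_0$, $a$, $C$ and a matrix $Z$ of meromorphic functions on $M$.
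\end{The}

\begin{The}\label{T:sphere}
Let $M=\CP^1$ and $U\subset\C$. Then there is such a sequence $(f_n)_{n\geq1}$ in which $f_n$ is given by \eqref{eq:hilbert} and has Willmore energy $4\pi n^2$. In particular, every conformal immersion $\CP^1\to\R^3$ is a limit of soliton spheres, uniformly on $\CP^1$ and smoothly on compact subsets of $\C$.
\end{The}

\subsection{Setting}\label{s:setting}
If $U$ is empty, a small perturbation makes $f$ a conformal immersion on a small disc, so we may assume that $U\neq\emptyset$. Fix the spin structure $S$ of the given regular homotopy class and a point $\infty\notin U$. By uniformization, $U$ is exhausted by closed discs $K$ of the kind considered in Proposition~\ref{P:local}. By a diagonal argument it suffices to treat one such $K$.

Let $\mathcal E$ be the space of continuous maps $M\to\R^3$ whose restriction to $K$ is smooth, with the topology of uniform convergence on $M$ and smooth convergence on $K$. Let $\F\subset\mathcal E$ be the set of maps $f_0+a^*\Omega^{-1}a$, where $f_0\in\R^3$ and $\Omega$ is regular with no pole other than $\infty$. These maps need not be immersions. Denote the closure of $\F$ by $\bar\F$.

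\begin{Lem}\label{L:translate}
If $h\colon M\to\R^3$ is continuous and vanishes on $K$, then $\bar\F+h\subset\bar\F$.
\end{Lem}

\begin{proof}
Let $\mathcal T$ be the set of continuous functions $\tau\colon M\to\R$ that vanish on $K$ and satisfy $\bar\F+\tau\beta\subset\bar\F$ for all $\beta\in\R^3$. This is a closed linear subspace of $C_0(M\setminus K)$, and we have to show that it is the whole space.

Let $B\subset M\setminus K$ be a smoothly bounded open disc containing $\infty$, and let $w\colon B\to\Delta$ be a Riemann map with $w(\infty)=0$. For $0<r<r'<1$ let $\tau$ be the continuous function that equals $1$ on $\{|w|\leq r\}$, is affine in $|w|$ on $\{r\leq|w|\leq r'\}$, and vanishes elsewhere. We claim that $\tau\in\mathcal T$.

Let $F=f_0+a^*\Omega^{-1}a\in\F$, $\beta\in\R^3$, and $m\geq1$. Choose $b\in\HH$ with $\bar b\,\ii\,b=\beta/m$, and put $r_l=r+l(r'-r)/m$ for $l=1,\dots,m$. We apply Proposition~\ref{P:wall} to the chart $w/r_1$. Then
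\[
 f_0+\frac\beta m+\binom ab^{\!*}\Omega_N^{-1}\binom ab
 =F+\Big[\frac\beta m+\bar b\,(\ii+\jj G_N)^{-1}b\Big]+o(1)
\]
belongs to $\F$, where $o(1)$ refers to $\mathcal E$. The bracket has norm at most $2|\beta|/m$. It converges to $\beta/m$ inside the circle $\{|w|=r_1\}$ and to $0$ outside. The convergence is uniform away from any neighborhood of the circle, and it is smooth on $K$.

We repeat this step with $r_2,\dots,r_m$, choosing pairwise disjoint neighborhoods of the $m$ circles and each time a large $N$. The average of the characteristic functions of the discs $\{|w|<r_l\}$ differs from $\tau$ by at most $1/m$, and every point lies in at most one of the neighborhoods. So we obtain elements of $\F$ that are uniformly within $5|\beta|/m$ of $F+\tau\beta$ and arbitrarily close to $F$ in $C^\infty(K)$. Letting $m\to\infty$ proves the claim.

Now let $\nu$ be a finite signed measure on $M\setminus K$ that annihilates $\mathcal T$. Letting $r\to1$ shows that $\nu(B)=0$ for every disc $B$ as above. Let $A\subset M\setminus(K\cup\{\infty\})$ be a small closed coordinate disc, and choose $x\in\partial A$ with $\nu(\{x\})=0$. Join $\infty$ to $x$ by a smooth embedded arc $\alpha\subset M\setminus K$ with $\alpha\cap A=\{x\}$. Each of the sets $\alpha$ and $\alpha\cup A$ is the intersection of a decreasing sequence of discs $B$. Hence $\nu(\alpha)=\nu(\alpha\cup A)=0$, and so $\nu(A)=0$. It follows that $\nu$ is concentrated at $\infty$, and then $\nu(B)=0$ gives $\nu=0$. The Hahn--Banach theorem completes the proof.
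\end{proof}

\begin{Lem}\label{L:closure}
The map $f$ belongs to $\bar\F$.
\end{Lem}

\begin{proof}
By Proposition~\ref{P:local}, $f$ is approximated in $C^\infty(K)$ by a map built from the local spinors $z^k\sqrt{dz}$, $0\leq k<n$. Applying Lemma~\ref{L:runge} $n$ times with $p=\infty$, we approximate these spinors on a slightly larger disc by an exact system with no pole other than $\infty$. By Corollary~\ref{C:generic}, a small change of $C$ makes its primitive regular. This yields $F\in\F$ arbitrarily close to $f$ in $C^\infty(K)$.

Extend $(f-F)|_K$ to a continuous map $e$ on $M$ with the same supremum norm. Then $f-F-e$ vanishes on $K$, so $f-e\in\bar\F$ by Lemma~\ref{L:translate}. Since $e$ is arbitrarily small in $\mathcal E$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:sphere}]
It remains to approximate a given $F=f_0+a^*\Omega^{-1}a\in\F$ by soliton surfaces. Let $v$ be the normalized exact system of $\Omega$.

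Suppose that $g=0$, and let $z$ now be the standard coordinate of $\CP^1$. The components of $v/\sqrt{dz}$ are polynomials of distinct degrees. Let $n\geq2$ be any integer larger than these degrees. Using Proposition~\ref{P:invisible}, we add the monomials of the missing degrees less than $n$ one at a time, and we extend $a$ by zeros. This changes $F$ arbitrarily little in $\mathcal E$. After a change of basis we are in the situation of Example~\ref{E:hilbert}, and a small perturbation of $a$ gives a soliton sphere with $W=4\pi n^2$. Its value at $\infty$ is $f_0$ by Lemma~\ref{L:cauchy}, so a small translation achieves $f_0=f(\infty)$. As every sufficiently large $n$ is admissible, Theorem~\ref{T:sphere} follows.

Suppose that $g\geq1$. Then all $d_k\geq2$, since otherwise $Z_{kk}$ would be a function of degree one. Consider germs at $\infty$ of the form
\[
 u^0=\Big(w^{-1}+\sum_kx_kw^{d_k-1}\Big)\sqrt{dw}.
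\]
The square of $u^0$ has no residue. The conditions that the forms $v_lu^0$ have no residue are a triangular linear system for the $x_k$ with nonzero diagonal, so they can be satisfied. Choose $p\notin K\cup\{\infty\}$ with $v(p)\neq0$. We apply Lemma~\ref{L:runge} to $u^0$ near $\infty$ and to nonvanishing holomorphic spinors near the finitely many zeros of $v$. It provides an exact system $(v,u)$ in which $u$ has a simple pole at $\infty$, has no other pole except possibly $p$, and does not vanish at the zeros of $v$.

Let $\hat\Omega$ be the regular enlargement given by Proposition~\ref{P:invisible} for large $t$, and let $\hat\Phi=(v^T,u)\hat\Omega^{-1}$. We claim that $\hat\Phi$ has no zeros. Away from the poles this holds because $(v,u)$ has none, and at $\infty$ it follows from Lemma~\ref{L:cauchy}. If $p$ is a pole of $u$, its order $d$ is at least $2$, because $v(p)\neq0$ and $vu$ has no residue. In \eqref{eq:PQ} we can then take
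\[
 Q=\begin{pmatrix}1&0\\-\eta^T/G&1/G\end{pmatrix},\qquad
 P=\begin{pmatrix}Z-\eta\eta^T/G&\eta/G\\0&1\end{pmatrix}.
\]
These matrices are holomorphic at $p$, and together they have full rank. The first $n$ components of $\hat v=Q^T\binom vu$ are $v-\eta u/G$. Their value at $p$ is
\[
 \Big(1-\frac{2d-1}{d-1}\Big)v(p)\neq0,
\]
which proves the claim. By Theorem~\ref{T:construct} there are vectors $\hat a$ arbitrarily close to $\binom a0$ for which $f_0+\hat a^*\hat\Omega^{-1}\hat a$ is a soliton surface. It is as close to $F$ in $\mathcal E$ as we wish, and its spin structure is $S$.
\end{proof}

\subsection{Sharpness}
Since the Willmore energy of soliton surfaces is quantized, they are not dense in the $C^2$--topology. In fact an obstruction appears already at first order.

\begin{Pro}\label{P:sharp}
Let $f\colon M\to\R^3$ be a conformal immersion whose spin bundle satisfies $\dim_\HH H^0(L)=1$. Then every soliton surface sufficiently $C^1$--close to $f$ is a round sphere. In particular, no immersed sphere with $4\pi<W<16\pi$ is a $C^1$--limit of soliton spheres.
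\end{Pro}

\begin{proof}
Let $df=(\psi,\psi)$. By \eqref{eq:closed}, a section $\psi\lambda$ with $\lambda\colon M\to\HH$ lies in $H^0(L)$ if and only if $df\wedge d\lambda=0$. By assumption, the kernel of this elliptic operator consists of the constants. With respect to a fixed metric on $M$ we therefore have
\[
 \|d\lambda\|_{L^2}\leq c\,\|df\wedge d\lambda\|_{L^2}.
\]
This estimate persists, with constant $2c$, when $df$ is changed by a uniformly small amount. So nearby conformal immersions also have $\dim_\HH H^0(L)=1$. If one of them is a soliton surface, equality in \eqref{eq:pluecker} holds for the span of a section without zeros, which means $W=4\pi(1-g)$. By Willmore's inequality $W\geq4\pi$ and its equality case, it is a round sphere. Finally, by \eqref{eq:pluecker} every sphere with $W<16\pi$ satisfies the assumption.
\end{proof}

\appendix

\section{Runge approximation with vanishing periods}

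This appendix provides the exact systems used in Sections~\ref{S:add} and~\ref{S:main}.

\subsection{The Runge--Bishop theorem}\label{s:bishop}
Let $A\subset M$ be compact with connected complement, let $p\notin A$, and let $E$ be a holomorphic line bundle on $M$. Then every continuous section of $E$ over $A$ that is holomorphic in the interior of $A$ is a uniform limit of meromorphic sections with no pole other than $p$. For functions see \cite{Bi,FFW}. The general case follows, because $E$ is trivial over $M\setminus\{p\}$ and is generated there by finitely many such meromorphic sections.

\subsection{Correcting periods}
Let $\gamma_1,\dots,\gamma_{2g}$ be piecewise smooth simple loops that meet only in a common base point and cut $M$ into a disc. Denote their union by $\Lambda$. The loops can be chosen to avoid any finite union of disjoint, smoothly bounded closed discs. Let $v$ be an exact system, possibly empty, without poles on $\Lambda$. On the Banach space $C(\Lambda,S)$ of continuous spinors along $\Lambda$ consider the period map
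\[
 \Pi(u)=\Big(\int_{\gamma_k}vu,\ \int_{\gamma_k}u^2\Big)_{k=1,\dots,2g}\in\C^{2g(n+1)} .
\]

\begin{Lem}\label{L:period}
Let $V\subset C(\Lambda,S)$ be a dense linear subspace. There are a finite dimensional subspace $V_0\subset V$ and a constant $c$ with the following property: for every $u\in C(\Lambda,S)$ there is $e\in V_0$ with $\Pi(u+e)=0$ and $\|e\|\leq c\|u\|$.
\end{Lem}

\begin{proof}
We may assume $g\geq1$. On each $\gamma_k$ choose a closed arc that avoids the base point. The spinors supported on this arc with $\int vu=0$ form an infinite dimensional complex vector space, so the quadratic form $\int u^2$ has a nontrivial zero on it. Let $u_0$ be the sum of these zeros over all $k$. Then $\Pi(u_0)=0$. By the identity theorem, $v_1,\dots,v_n,u_0$ are linearly independent along each $\gamma_k$. Hence $d\Pi(u_0)$ is surjective, and it is bijective on some finite dimensional subspace $V_1\subset V$.

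By the implicit function theorem there is $\delta>0$ such that, whenever $\|u'-u_0\|\leq2\delta$, some $e_1\in V_1$ with $\|e_1\|\leq1$ solves $\Pi(u'+e_1)=0$. Choose $e_0\in V$ with $\|e_0-u_0\|\leq\delta$ and put $V_0=V_1+\C e_0$. For $\|u\|=\delta$ take $u'=u+e_0$ and $e=e_0+e_1$. The general case follows by scaling, since $\Pi^{-1}(0)$ is a cone.
\end{proof}

\begin{Lem}\label{L:runge}
Let $v$ be an exact system and $p\in M$. Let $A\subset M\setminus\{p\}$ be a finite union of disjoint, smoothly bounded closed discs whose interior contains all poles of $v$ other than $p$. Let $u^0$ be a meromorphic spinor near $A$, without poles on $\partial A$, such that $vu^0$ and $(u^0)^2$ have no residues. Then there is a meromorphic spinor $u$ on $M$, holomorphic outside $A\cup\{p\}$, such that $vu$ and $u^2$ are exact and $u-u^0$ is holomorphic and arbitrarily small on $A$.
\end{Lem}

\begin{proof}
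Choose an effective divisor $\mathfrak d$ in the interior of $A$ so large that adding a holomorphic section of $S(-\mathfrak d)$ to $u^0$ does not affect the residues in question. By the Riemann--Roch theorem there is a meromorphic spinor $u^1$, holomorphic outside $A\cup\{p\}$, for which $u^0-u^1$ is a holomorphic section of $S(-\mathfrak d)$ near $A$.

Choose $\Lambda$ disjoint from $A\cup\{p\}$, and let $V$ be the space of meromorphic sections of $S(-\mathfrak d)$ with no pole other than $p$. The complement of $A\cup\Lambda$ is connected. By Section~\ref{s:bishop}, $V$ is dense in $C(\Lambda,S)$, and there is $u^2\in V$ such that $u^1+u^2$ is arbitrarily close to $u^0$ on $A$ and to $0$ on $\Lambda$. Lemma~\ref{L:period} provides an arbitrarily small $e$ in a fixed finite dimensional subspace of $V$ such that $u=u^1+u^2+e$ satisfies $\Pi(u)=0$. The forms $vu$ and $u^2$ have no residues in $A$, hence none at $p$. As their periods vanish, they are exact.
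\end{proof}

\end{document}
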